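\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Note}{Note}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}
\newcommand{\M}{{\mathbb M}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bR}{\overline{R}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A Gradient Estimate for Spacelike Mean Curvature Flow]
{A Short Gradient Estimate for Spacelike Mean Curvature Flow in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilfoyle and Klingenberg state that, under the timelike curvature condition, mean curvature flow of a compact spacelike $n$-manifold in signature $(n,m)$ continues for as long as it stays in a compact set. We give a short proof when that set carries a function which is pseudoconvex along null geodesics, when the metric is locally a product or has constant curvature, and when $n=1$. We do not obtain the statement in full generality. An example shows that the original proof has a gap when $m\geq2$.
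\end{abstract}
\maketitle
\tableofcontents

This paper proves the following continuation theorem for spacelike mean curvature flow.

\begin{Thm}\label{t:1}
Let $(\M,\G)$ have signature $(n,m)$ and satisfy the timelike curvature condition \eqref{e:tcc}. Let $f_0:\Sigma\to\M$ be a spacelike immersion of a closed $n$-manifold. Then the problem
\[
\frac{\partial f}{\partial s}=H,\qquad\qquad f(\cdot,0)=f_0,
\]
has a unique smooth solution by spacelike immersions $f_s$ on some interval $0\leq s<s_0$.

Suppose that $s_0<\infty$ and that every $f_s(\Sigma)$ lies in a compact set $K$. Then the solution extends beyond $s_0$, provided that one of the following holds:
\begin{enumerate}
\item[(a)] there is a smooth function $\phi$ near $K$ such that $\bn^2\phi(\ell,\ell)>0$ for every null vector $\ell\neq0$ over $K$ with $d\phi(\ell)=0$;
\item[(b)] there is a parallel field of timelike $m$-planes near $K$;
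\item[(c)] $n=1$;
\item[(d)] $\G$ has constant sectional curvature.
\end{enumerate}
\end{Thm}

\emph{This falls short of Theorem 1 of Guilfoyle and Klingenberg \cite{GK}, which is stated without any of (a)--(d).} We can neither prove nor disprove their general statement. Their gradient estimate uses a multi-time function on the whole compact region, which need not exist. When it exists and $m=1$, condition (a) holds and we recover their conclusion. When $m\geq2$, the estimate also uses a false inequality. Example \ref{x:gap} shows that no other choice of weight repairs that step.

The main ingredient here is Proposition \ref{p:evol}. We measure the tilt of $\Sigma$ by the length of its longest unit normal in an auxiliary Riemannian metric, and we differentiate only that one vector. The curvature term is then controlled by a single null vector. In cases (a) and (b) the estimate needs no normal form in $O(n,m)$, no refined Kato inequality and no bound on $H$.

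Maximizing the tilt against a weight is due to Bartnik \cite{Bart}, and was carried over to the flow by Ecker and Huisken \cite{EH}. The double exponential weight, which avoids a bound on $H$, is Gerhardt's \cite{Ger}. Condition (a), and its convexification by an exponential, come from H\"ormander's work on unique continuation \cite{Hor}.

In higher codimension, Li and Salavessa \cite{LS} treat graphs in products, which is essentially case (b), and Lambert and Lotay \cite{LL} treat ${\mathbb R}^{n,m}$. The closest computation to ours is that of Brendle, L\'eger, McCann and Rankin \cite{BLMR}. They apply the maximum principle to the largest eigenvalue of an auxiliary Riemannian metric on the tangent bundle of a maximal submanifold. The estimates for the second fundamental form are standard, and are included for completeness.

Section \ref{s:ex} contains examples. Sections \ref{s:imm}--\ref{s:weight} introduce the notation, the tilt and the weight. The gradient estimates are proved in Section \ref{s:ivp}, and the theorem in Section \ref{s:proof}.

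\section{Examples of indefinite manifolds}\label{s:ex}

Condition (a) says that every critical point of $\phi$ along a null geodesic in $K$ is a nondegenerate minimum. It therefore depends only on the conformal class of $\G$.

\begin{Ex}[Multi-time Functions]
Let $t=(t_1,\dots,t_m)$ be defined near $K$, with gradients spanning a timelike $m$-plane. The kernel of $dt$ is spacelike, so $dt(\ell)\neq0$ for every null $\ell\neq0$. If $m=1$, then (a) holds vacuously with $\phi=t$. For any $m$ and any $t^0\in{\mathbb R}^m$, the function $\phi=\frac12|t-t^0|^2$ satisfies
\[
\bn^2\phi(\ell,\ell)=|dt(\ell)|^2+(t-t^0)\cdot\bn^2t(\ell,\ell).
\]
So (a) holds if $|t-t^0|\,|\bn^2t(\ell,\ell)|<|dt(\ell)|^2$ for all null $\ell\neq0$ over $K$.

No such $t$ exists on the whole of a closed manifold, since $t_1$ would have a critical point.
\end{Ex}

\begin{Ex}[Products and Warped Products]
A product $g_1-g_2$ of Riemannian metrics satisfies (b). A warped product $\rho^2g_1-g_2$, with $\rho$ a positive function on the second factor, is conformal to $g_1-\rho^{-2}g_2$. It satisfies (a) whenever the projection of $K$ to the second factor carries a function with positive definite Hessian for $\rho^{-2}g_2$.
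\end{Ex}

\begin{Ex}[Closed Null Geodesics]\label{x:gap}
Let $\M=({\mathbb R}/2\pi{\mathbb Z})^2\times{\mathbb R}$, with the flat metric $dx^2-dy^2-dz^2$. The functions $t_1=e^z\cos y$ and $t_2=e^z\sin y$ have orthogonal timelike gradients, so they form a global multi-time function in the sense of \cite{GK}. For each integer $j\geq1$, the curve
\[
r\mapsto\big((j+1)r,\;jr,\;0\big)
\]
is a closed spacelike geodesic, and hence a stationary solution of the flow. All these curves lie in the compact set $z=0$. The tilt function $v_{GK}$ of \cite{GK} is constant on each of them, with $v_{GK}^2-m=j^2/(2j+1)$.

The gradient estimate in Section 5 of the arXiv version of \cite{GK} uses the inequality
\[
|\nabla u|^2\geq c\,(v_{GK}^2-m),\qquad\qquad u=\sum_\alpha t_\alpha\circ f,\qquad c>0.
\]
It fails on each of these curves at the critical points of $u$. The cross terms $\nabla t_\alpha\cdot\nabla t_\beta$ cannot be discarded.

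Moreover, let $\psi$ be any smooth function on $\M$. On each curve, $v_{GK}e^\psi$ has a maximum point, and there $v_{GK}\to\infty$ as $j\to\infty$. So the first and second derivative conditions at a maximum cannot bound the tilt in terms of $H$ and the ambient geometry, whatever weight is used.

The example does not contradict the theorem stated in \cite{GK}, since it satisfies (b) and (d).
\end{Ex}

\section{Spacelike immersions}\label{s:imm}

We write $\la\cdot,\cdot\ra$ for $\G$ and $\bn$ for its connection, and we sum over repeated Latin indices. As in \cite{GK},
\[
\bR(X,Y)=-\bn_X\bn_Y+\bn_Y\bn_X+\bn_{[X,Y]}.
\]
A spacelike $n$-plane with orthonormal basis $\{\tau_i\}$ determines the symmetric form
\[
\cR(X,Y)=\la\bR(X,\tau_i)Y,\tau_i\ra.
\]

\begin{Def}
The \emph{timelike curvature condition} holds if there is a constant $k>0$ such that
\begin{equation}\label{e:tcc}
\cR(X,X)\geq k\la X,X\ra
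\end{equation}
for every spacelike $n$-plane and every timelike vector $X$ orthogonal to it.
\end{Def}

Let $f_s$ be a solution of the flow in $K$, with induced metric $g$ and orthonormal tangent frame $\{\tau_i\}$. The normal bundle is negative definite. We write $|\cdot|$ for the positive norm defined by $\G$ on tangent vectors, by $-\G$ on normal vectors, and by both on tensors built from them. The second fundamental form is $A_{ij}=(\bn_{\tau_i}\tau_j)^\perp$, and $H=A_{ii}$.

Let $D$ be the pull-back of $\bn$ to $\Sigma\times[0,s_0)$. As in \cite{AB}, let $\nabla$ denote its projections to the tangent and normal bundles, in time as well as in space. These are metric connections. Put $\Box=\nabla_s-\triangle$.

The traced Codazzi equation says that, for $\xi$ normal,
\begin{equation}\label{e:cod}
\la\nabla_iA_{ij}-\nabla_jH,\xi\ra=-\cR(\xi,\tau_j).
\end{equation}
Since $\partial_sf=H$, a function $\psi$ on $\M$ satisfies
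\begin{equation}\label{e:amb}
\Box\psi=-\bn^2\psi(\tau_i,\tau_i).
\end{equation}

\section{The tilt}\label{s:tilt}

Choose a smooth field $F$ of timelike $m$-planes near $K$. For instance, take the sum of the negative eigenspaces of $\G$ with respect to any Riemannian metric. In case (b), take the given parallel field.

Let $J$ be the reflection equal to $-1$ on $F$ and to $+1$ on $F^\perp$. It is an isometry of $\G$, and
\[
h(X,Y)=\la JX,Y\ra
\]
is a Riemannian metric with $h(X,X)\geq|\la X,X\ra|$. We write $\|\cdot\|$ for the $h$-norm of ambient vectors and tensors. In Sections \ref{s:tilt}--\ref{s:ivp}, $C$ denotes a constant depending only on the ambient data over $K$, unless stated otherwise.

\begin{Def}
The \emph{tilt} $v\geq1$ at a point of $\Sigma$ is the maximum of $\|\xi\|$ over unit normal vectors $\xi$. A unit normal attaining it is called \emph{longest}.
\end{Def}

The function $v$ is continuous on $\Sigma\times[0,s_0)$.

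\begin{Prop}\label{p:frame}
The maximum of $\|\tau\|$ over unit tangent vectors $\tau$ is also $v$. If $\xi$ is a longest normal, then
\begin{equation}\label{e:J}
J\xi=-v^2\xi+T,\qquad\qquad T\text{ tangent},\qquad|T|^2=v^4-1.
\end{equation}
If $v>1$ and $\tau_1=T/|T|$, then $\|\tau_1-\xi\|^2\leq2/v^2$.
\end{Prop}
\begin{proof}
Maximality gives $h(\xi,\eta)=-v^2\la\xi,\eta\ra$ for all normal $\eta$, so the normal part of $J\xi$ is $-v^2\xi$. The value of $|T|$ follows from $\la J\xi,J\xi\ra=-1$.

If $v>1$, applying $J$ to \eqref{e:J} gives $J\tau_1=v^2\tau_1-|T|\xi$. Hence $\|\tau_1\|=v$ and $h(\tau_1,\xi)=|T|$, so that
\[
\|\tau_1-\xi\|^2=2(v^2-|T|)=\frac{2}{v^2+|T|}\leq\frac2{v^2}.
\]
In particular the tangential maximum is at least $v$, and this is trivial if $v=1$. Replacing $(\G,J)$ by $(-\G,-J)$ preserves $h$ and exchanges the roles of the tangent and normal spaces. This gives the opposite inequality.
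\end{proof}

A direct estimate of $\cR(\xi,T)$ gives only $O(v^6)$. The curvature condition improves this on the side that we need.

\begin{Prop}\label{p:curv}
For a longest normal $\xi$ we have $\cR(\xi,T)\geq-Cv^2$.
\end{Prop}
\begin{proof}
We may assume that $v>1$. Complete $\tau_1=T/|T|$ to an orthonormal tangent frame, and put
\[
Q(X)=\sum_{i\geq2}\la\bR(X,\tau_i)X,\tau_i\ra.
\]
The term $i=1$ of $\cR(\xi,\tau_1)$ vanishes, so polarization gives
\[
4\cR(\xi,\tau_1)=Q(\tau_1+\xi)-Q(\tau_1-\xi).
\]
By Proposition \ref{p:frame}, $|Q(\tau_1-\xi)|\leq Cv^{-2}v^2=C$.

Now apply \eqref{e:tcc} to the plane spanned by $\cosh\theta\,\tau_1+\sinh\theta\,\xi$ and $\tau_2,\dots,\tau_n$, with
\[
X_\theta=\sinh\theta\,\tau_1+\cosh\theta\,\xi.
\]
The first summand of $\cR(X_\theta,X_\theta)$ depends only on the bivector $\xi\wedge\tau_1$, and not on $\theta$. So $Q(X_\theta)$ is bounded below as $\theta\to\infty$. Dividing by $\cosh^2\theta$ gives $Q(\tau_1+\xi)\geq0$. Thus $\cR(\xi,\tau_1)\geq-C$, and the claim follows from $|T|\leq v^2$.
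\end{proof}

Although $\|H\|$ may be as large as $v|H|$, a tangential correction removes the factor $v$.

\begin{Prop}\label{p:vert}
At each point there is a tangent vector $Y$ such that $Z=H+Y$ satisfies $\|Z\|^2+|Y|^2=|H|^2$.
\end{Prop}
\begin{proof}
Since $F$ meets the tangent space trivially, it projects isomorphically onto the normal space. Choose $Z\in F$ with normal part $H$. Then $-\|Z\|^2=\la Z,Z\ra=|Y|^2-|H|^2$.
\end{proof}

\section{The weight function}\label{s:weight}

\begin{Prop}\label{p:weight}
Assume (a), and let $c\geq0$. There are a smooth function $\psi$ near $K$ and a constant $C$, depending also on $c$ and $\phi$, such that along the flow
\[
\Box\psi+3cv|\nabla\psi|+2c^2v^2\leq C-v^2.
\]
\end{Prop}
\begin{proof}
The $h$-unit sphere bundle over $K$ is compact. On it, $\bn^2\phi(X,X)$ is positive wherever $d\phi(X)^2+|\la X,X\ra|$ vanishes. So there are $\epsilon,\Lambda>0$ such that, for all $X$ over $K$,
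\[
\bn^2\phi(X,X)+\Lambda\,d\phi(X)^2+\Lambda|\la X,X\ra|\geq\epsilon\|X\|^2.
\]
Sum this over $X=\tau_i$. By Proposition \ref{p:frame} we have $\sum_i\|\tau_i\|^2\geq v^2$, so
\[
\bn^2\phi(\tau_i,\tau_i)\geq\epsilon v^2-\Lambda|\nabla\phi|^2-n\Lambda.
\]
Put $\lambda=\Lambda+9c^2/(2\epsilon)$ and $\psi=\mu e^{\lambda\phi}$, where $\mu>0$. By \eqref{e:amb} and Young's inequality,
\begin{align*}
\Box\psi+3cv|\nabla\psi|
&\leq\lambda\psi\Big(n\Lambda-\epsilon v^2-\frac{9c^2}{2\epsilon}|\nabla\phi|^2+3cv|\nabla\phi|\Big)\\
&\leq\lambda\psi\Big(n\Lambda-\frac\epsilon2v^2\Big).
\end{align*}
Choose $\mu$ so large that $\epsilon\lambda\psi/2\geq2c^2+1$ on $K$.
\end{proof}

\section{The initial value problem}\label{s:ivp}

Fix a point $(x,s)$ and a longest normal $\xi$ there. Extend $\xi$ by parallel transport in the normal bundle, first along the geodesics of $\Sigma$ through $x$ and then in time. The function
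\[
w=h(\xi,\xi)
\]
is smooth near $(x,s)$, and $w\leq v^2$ with equality at $(x,s)$. So $w$ may replace $v^2$ whenever the maximum principle is applied at that point.

Put $S_{ij}=\la A_{ij},\xi\ra$. Differentiating the relation $\la\xi,df\ra=0$ gives, at $(x,s)$,
\begin{equation}\label{e:dxi}
D_i\xi=-S_{ij}\tau_j,\qquad\qquad D_s\xi=-\la\nabla_jH,\xi\ra\tau_j.
\end{equation}
Define
\[
c=\max_K\Big(2\sqrt n\,\|\bn h\|+\big(n\|\bn^2h\|\big)^{1/2}\Big).
\]

\begin{Prop}\label{p:evol}
At $(x,s)$ we have
\[
\Box\log w\leq C+3cv|\nabla\log w|+2c^2v^2.
\]
\end{Prop}
\begin{proof}
The first formula in \eqref{e:dxi} holds along the geodesic with initial velocity $\tau_i$. Differentiating it again and summing over $i$ gives
\[
D_iD_i\xi=-\la\nabla_iA_{ij},\xi\ra\tau_j-S_{ij}A_{ij}.
\]
Hence, by \eqref{e:cod},
\[
D_s\xi-D_iD_i\xi=-\cR(\xi,\tau_j)\tau_j+S_{ij}A_{ij}.
\]
By \eqref{e:J}, the $h$-product of this vector with $\xi$ is $-\cR(\xi,T)-w|S|^2$. The term $(\bn_Hh)(\xi,\xi)$ occurs in both $\partial_sw$ and $\triangle w$, and cancels. Therefore
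\begin{align*}
\Box w={}&-2\cR(\xi,T)-2w|S|^2-2\sum_i\|D_i\xi\|^2\\
&-4(\bn_{\tau_i}h)(D_i\xi,\xi)-(\bn^2_{\tau_i,\tau_i}h)(\xi,\xi).
\end{align*}

Define $b\geq0$ by $wb^2=4\sum_i\|D_i\xi\|^2$. By Proposition \ref{p:frame} we have $\sum_i\|D_i\xi\|^2\leq w|S|^2$, so the second and third terms add up to at most $-wb^2$. Using Proposition \ref{p:curv} for the first term and $\|\tau_i\|\leq v$ for the last two, we obtain
\[
\frac{\Box w}{w}\leq C-b^2+cvb+c^2v^2.
\]

Put $\gamma=|\nabla\log w|$. From $\nabla_iw=2h(D_i\xi,\xi)+(\bn_{\tau_i}h)(\xi,\xi)$ we get $\gamma\leq b+cv$. So $z=b-\gamma$ satisfies $z\geq-cv$, and
\[
\gamma^2-b^2+cvb=(cv-2z)\gamma+z(cv-z)\leq3cv\gamma+\tfrac14c^2v^2.
\]
The claim follows, because $\Box\log w=w^{-1}\Box w+\gamma^2$.
\end{proof}

\begin{Prop}\label{p:grad}
In cases (a) and (b), $v$ is bounded on $\Sigma\times[0,s_0)$.
\end{Prop}
\begin{proof}
Fix $s'<s_0$. In case (a), take $\psi$ from Proposition \ref{p:weight}, and consider a maximum point of $\log v^2+\psi$ on $\Sigma\times[0,s']$. If it occurs at a positive time, then $\nabla\log w=-\nabla\psi$ there, and
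\[
0\leq\Box(\log w+\psi)\leq C-v^2.
\]
Otherwise it occurs at $s=0$. In either case the maximum is bounded independently of $s'$.

In case (b), $h$ is parallel and $c=0$, so $\Box\log w\leq C$. Thus $\log v^2-(C+1)s$ attains its maximum on $\Sigma\times[0,s']$ at $s=0$.
\end{proof}

The other two cases use first order arguments based on Proposition \ref{p:vert}.

\begin{Prop}\label{p:first}
Let $\varrho(s)=\max_\Sigma\big(|H|+|\nabla H|+|A||H|\big)$. If $\int_0^{s_0}\varrho\,ds<\infty$, then $v$ is bounded.
\end{Prop}
\begin{proof}
At a spatial maximum of $v$ we have $\nabla w=0$. With $Y$ and $Z$ as in Proposition \ref{p:vert}, equations \eqref{e:dxi} give
\[
\partial_sw=\partial_sw+\nabla_Yw=(\bn_Zh)(\xi,\xi)+2h(D_s\xi+D_Y\xi,\xi)\leq C\varrho\,w.
\]
So the maximum of $\log v^2-\int_0^s(C\varrho+1)$ on any $\Sigma\times[0,s']$ is attained at $s=0$.
\end{proof}

We next record the evolution of $g$ and $A$. In coordinates on $\Sigma$ we have $D_s\partial_i=D_iH$, whose tangential part is $-\la H,A(\partial_i,\tau_p)\ra\tau_p$. Hence $\partial_sg=-2\la H,A\ra$. Commuting $D_s$ with $D_i$ in $D_sD_i\partial_j$ and taking normal parts gives
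\begin{equation}\label{e:At}
\nabla_sA_{ij}=\nabla_i\nabla_jH+\la H,A_{ip}\ra A_{pj}+\big(\bR(\tau_i,H)\tau_j\big)^\perp.
\end{equation}
Taking the trace and using \eqref{e:tcc}, we find
\begin{equation}\label{e:H}
\Box|H|^2=-2|\nabla H|^2-2|\la H,A\ra|^2-2\cR(H,H)\leq2k|H|^2.
\end{equation}

\begin{Prop}\label{p:curve}
In case (c), $v$ is bounded on $\Sigma\times[0,s_0)$.
\end{Prop}
\begin{proof}
By \eqref{e:H}, $|H|$ is bounded on $[0,s_0)$, and here $C$ may depend on that bound. We may assume that $\Sigma$ is an oriented circle, with unit tangent $\tau$ and arclength $\sigma$. Then $v=\|\tau\|$.

Locally put $\omega=\la e,\cdot\ra$, where $e$ is a unit section of the line bundle $F^\perp$. Since $v^2=2\omega(\tau)^2-1$, we can fix the sign of $\omega$ along the flow by requiring $\omega(\tau)>0$. Then $v/\sqrt2\leq\omega(\tau)\leq v$.

Let $L(s)=\int_\Sigma f_s^*\omega$. In Proposition \ref{p:vert}, $Y$ is a multiple of $\tau$. So Cartan's formula gives
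\[
L'=\int_\Sigma d\omega(H,\tau)\,d\sigma=\int_\Sigma d\omega(Z,\tau)\,d\sigma\leq C\int_\Sigma v\,d\sigma\leq CL.
\]
Thus $\int_\Sigma v\,d\sigma$ is bounded on $[0,s_0)$. The length of $\Sigma$ is nondecreasing, so $\min_\Sigma v$ is bounded too. Finally,
\[
|\partial_\sigma v^2|=\big|(\bn_\tau h)(\tau,\tau)+2h(H,\tau)\big|\leq Cv^3.
\]
Hence the oscillation of $\log v$ on $\Sigma$ is at most $C\int_\Sigma v\,d\sigma$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}\label{s:proof}

An \emph{adapted frame} consists of orthonormal bases of the tangent and normal spaces.

\begin{Prop}\label{p:A}
Suppose that $s_0<\infty$ and that, for each $r\geq0$, the components of $\bn^r\bR$ in adapted frames are bounded on $\Sigma\times[0,s_0)$. Then each $|\nabla^rA|$ is bounded there.
\end{Prop}
\begin{proof}
Write $B$ for any tensor formed from such components, and $*$ for a linear combination of contractions. Then $\nabla B=B+B*A$. The Codazzi, Gauss and Ricci equations give Simons' identity (see \cite[Section 2]{LS} for this signature):
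\[
\triangle A_{ij}=\nabla_i\nabla_jH+\la H,A_{ip}\ra A_{pj}-P_{ij}+B+B*A,
\]
where
\[
P_{ij}=\la A_{ij},A_{pq}\ra A_{pq}+\la A_{ip},A_{pq}\ra A_{qj}+\la A_{jp},A_{pq}\ra A_{qi}-2\la A_{ip},A_{jq}\ra A_{pq}.
\]
With \eqref{e:At}, this yields $\Box A=P+B+B*A$. Let $A^\alpha$ be the symmetric matrices representing $A$ in an orthonormal normal frame. Since the normal bundle is negative definite,
\[
-\la P_{ij},A_{ij}\ra=-\sum_{\alpha,\beta}\Big(\big(\operatorname{tr}A^\alpha A^\beta\big)^2+\big|[A^\alpha,A^\beta]\big|^2\Big)\leq0.
\]
So $\Box|A|^2\leq C_0(1+|A|^2)$, and $|A|$ is bounded by the maximum principle.

Now let $r\geq1$. Differentiate the equation for $A$, and commute derivatives using the Gauss and Ricci equations. This expresses $\Box\nabla^rA$ as a sum of two kinds of term:
\begin{itemize}
\item terms $\nabla^{r_1}A*\nabla^{r_2}A*\nabla^{r_3}A$ with $r_1+r_2+r_3=r$;
\item products of $B$ with derivatives of $A$ of total order at most $r$.
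\end{itemize}
Each term contains $\nabla^rA$ at most once. If the lower derivatives are bounded, it follows that $\Box|\nabla^rA|^2\leq C_r(1+|\nabla^rA|^2)$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Short time existence and uniqueness follow from DeTurck's argument, which does not involve the ambient signature. Let $\Gamma$ and $\Gamma^0$ be the connections of $g$ and $f_0^*\G$. The system
\[
\partial_sf=H+g^{ij}(\Gamma-\Gamma^0)^p_{ij}\,\partial_pf
\]
is quasilinear, with principal part $g^{ij}\partial_i\partial_jf$. It is strictly parabolic at spacelike immersions, and so has a unique smooth solution for a short time. Integrating the tangential term converts this solution into a mean curvature flow. Conversely, harmonic map heat flow from $(\Sigma,g)$ to $(\Sigma,f_0^*\G)$ converts any mean curvature flow into a solution of the system for a short time, which gives uniqueness.

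Now suppose that $s_0<\infty$ and that the flow stays in $K$. In cases (a), (b) and (c), the tilt is bounded by Propositions \ref{p:grad} and \ref{p:curve}. Adapted frames are then bounded in $h$ by Proposition \ref{p:frame}, so Proposition \ref{p:A} applies. In case (d), the components of $\bR$ are the same in all adapted frames and $\bn\bR=0$. So Proposition \ref{p:A} applies directly, and Proposition \ref{p:first} then bounds the tilt. In every case, $v$ and all the $|\nabla^rA|$ are bounded.

We conclude as in \cite[Section 14]{Ham} and \cite[Section 8]{Hui}. The tensor $\partial_sg=-2\la H,A\ra$ and all its covariant derivatives are bounded. Hence the metrics $g$ converge smoothly, as $s\to s_0$, to a Riemannian metric. Since $v$ is bounded, $df$, $H$ and all their spatial $D$-derivatives are bounded in $h$. So $f_s$ converges smoothly to a map $f_{s_0}$. This map induces the limit metric, and is therefore a spacelike immersion.

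Restart the flow from $f_{s_0}$. The two solutions join smoothly, because the equation determines all time derivatives from spatial ones.
\end{proof}

\begin{Note}
Without any of (a)--(d), the same proof shows that a flow in a compact set extends past a finite time $s_0$ if and only if $v$ is bounded, and if and only if $\int_0^{s_0}\varrho\,ds<\infty$. What is missing for the general statement of \cite{GK} is a way to control the two terms containing $c$ in Proposition \ref{p:evol} when there is no function as in (a). This happens, for example, whenever $K$ contains a closed null geodesic.
\end{Note}

\end{document}
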